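\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Indic}{\mathbf 1}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\title{Hitting times for connectivity in arbitrary host graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Erd\H os--R\'enyi process, the edge that removes the last isolated vertex typically makes the graph connected. The same is known for random subgraph processes on hypercubes, on regular graphs with good expansion, and on graphs sampled from graphons. We determine all host graphs for which it holds. For an arbitrary sequence of weighted hosts, the two hitting times coincide asymptotically almost surely if and only if, while the last isolated vertices are disappearing, the expected number of empty cuts agrees up to $o(1)$ with an explicit product over the vertex degrees. No regularity, density or expansion is assumed. For $d$-regular, $d$-edge-connected hosts, the same condition is equivalent to the hitting-time theorem holding for $k$-edge-connectivity for all fixed $k$. We also decide, for every sequence of hosts and every $k=k(n)$, whether the $k$-edge-connectivity transition of the associated Poisson multigraph process is sharp. In particular, its hitting time always has relative standard deviation $O(1/\sqrt k)$, which proves a conjecture of Aldous. Finally, we characterize sharpness in the graphon process of Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e.
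\end{abstract}

\section{Introduction}
Erd\H os and R\'enyi~\cite{ER} showed that the binomial random graph $G(n,p)$ becomes connected at $p\sim\frac{\log n}{n}$, the density at which it loses its isolated vertices. The link between the two events is exact. If the edges of $K_n$ are revealed in a uniformly random order, then asymptotically almost surely (a.a.s.) the first time $\tau_1$ with no isolated vertex equals the first time $\tau_\conn$ with a connected graph~\cite{BT}.

It is natural to ask how much of this survives when edges are not equally likely. A standard inhomogeneous model starts from a \emph{graphon}, that is, a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. The random graph $G(n,W)$ is obtained by giving the vertices independent uniform types $X_1,\dots,X_n\in[0,1]$ and joining each pair $ij$ independently with probability $W(X_i,X_j)$. Let $d_W(x):=\int_0^1W(x,y)\,dy$, let $g_W(t)$ be the measure of $\{d_W\le t\}$, and call $W$ \emph{connected} if $\int_{A\times A^c}W>0$ whenever $A$ has measure strictly between $0$ and $1$. Connectivity in such models was studied by Devroye and Fraiman~\cite{DF} and by Hladk\'y and Viswanathan~\cite{HV}, and the following hitting-time theorem was proved recently.

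\begin{theorem}[Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e~\cite{GKP}]\label{thm:GKP}
Let $W$ be a connected graphon with $g_W(t)/t\to0$ as $t\to0$. If the edges of $G(n,W)$ are revealed in a uniformly random order, then $\tau_1=\tau_\conn<\infty$ a.a.s.
\end{theorem}

\subsection{The random subgraph process on a general host}
A \emph{host} $\Gamma$ is a set $V$ of $n\ge2$ vertices with a weight $w_e\in[0,\infty)$ on each pair $e$. It is \emph{connected} if the pairs of positive weight form a connected graph. Each pair $e$ arrives at an independent exponential time of rate $w_e$, and $\Gamma_t$ is the graph of the pairs that have arrived by time $t$. When the weights are $0$ or $1$, this reveals the edges of a graph in a uniformly random order.

The identity $\tau_1=\tau_\conn$ has been established one class of hosts at a time. Bollob\'as~\cite{Bol} proved it for the hypercube. Diskin and Geisler~\cite{DG}, confirming a conjecture of Joos~\cite{Joos}, proved it together with its analogue for $k$-connectivity for $d$-regular hosts with $1\ll d\le n^{1-\Omega(1)}$, mild global expansion, and nearly optimal expansion of sets of size $O(d\log n)$. Gupta, Lee and Li~\cite{GLL} showed that the two thresholds agree asymptotically in $d$-regular, $d$-edge-connected hosts with $d\gg\sqrt n$. These results, like Theorem~\ref{thm:GKP}, give sufficient conditions. We are not aware of an earlier necessary and sufficient one.

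A second line of work asks when the transition is sharp. It began with Margulis~\cite{Mar} and Talagrand~\cite{Tal}. Krivelevich, Sudakov and Vu~\cite{KSV} proved that connectivity has a sharp threshold whenever the edge connectivity of the host is much larger than its average degree divided by $\log n$. Aldous~\cite{Ald} considered the multigraph process in which copies of each pair $e$ arrive as a Poisson process of rate $w_e$. He proved that, for every host, the time at which $k$ edge-disjoint spanning trees appear has standard deviation at most $1/\sqrt k$ times its mean. He conjectured that a similar host-independent bound holds for the time $T_k$ at which the multigraph becomes $k$-edge-connected. Note that $T_1=\tau_\conn$.

\subsection{Our contributions}
For $A\subseteq V$, let $w(A)$ be the total weight of the pairs inside $A$, and let $w(\partial A)$ be that of the pairs with exactly one end in $A$. Write $d(v):=w(\partial\{v\})$. A \emph{cut} is an unordered partition $\{A,V\setminus A\}$ into non-empty sets, and $\lambda$ denotes the smallest weight $w(\partial A)$ of a cut. A cut is \emph{empty} at time $t$ if no edge of $\Gamma_t$ crosses it. Define
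\[
Z(t):=\sum_{\text{cuts}}e^{-tw(\partial A)}
\qquad\text{and}\qquad
\Delta(t):=\sum_{A\subseteq V,\ |A|\le n/2}e^{-tw(\partial A)}\big(1-e^{-tw(A)}\big).
\]
Thus $Z(t)$ is the expected number of empty cuts, and $\Delta(t)$ is the expected number of sets of size at most $n/2$ that contain an edge and have no edge leaving them. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider any sequence of connected hosts with $n\to\infty$. For each $\varepsilon\in(0,1)$, choose times $t_\varepsilon=t_\varepsilon(n)$ such that $\prod_{v\in V}\big(1-e^{-t_\varepsilon d(v)}\big)\to\varepsilon$. Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\tau_1=\tau_\conn$ a.a.s.
\item For every fixed $\varepsilon\in(0,1)$, \ $\displaystyle 1+Z(t_\varepsilon)-\prod_{v\in V}\big(1+e^{-t_\varepsilon d(v)}\big)\to0$.
\item For every fixed $\varepsilon\in(0,1)$, \ $\Delta(t_\varepsilon)\to0$.
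\end{enumerate}
\end{theorem}

The criterion is deterministic and involves only cut weights and degrees. Its sufficiency follows the classical first-moment argument. The substance of the theorem is its necessity: whenever the hitting times coincide, the plain sum over all $2^{n-1}-1$ cuts already proves it. For regular graphs the condition takes a simple form, and for a large class that includes all connected vertex-transitive graphs it also governs higher edge connectivity.

\begin{corollary}\label{cor:regular}
Consider a sequence of connected $d$-regular graphs with $n\to\infty$, where $d=d(n)$ is arbitrary. Then $\tau_1=\tau_\conn$ a.a.s.\ if and only if
\begin{equation}\label{eq:regular}
\sum_{\text{cuts}}\Big(\frac xn\Big)^{|\partial A|/d}\longrightarrow e^x-1\qquad\text{for every fixed }x>0.
\end{equation}
If the graphs are $d$-edge-connected, then \eqref{eq:regular} holds if and only if, for every fixed $k\ge1$, the hitting times of minimum degree $k$ and of $k$-edge-connectivity in $(\Gamma_t)$ coincide a.a.s.
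\end{corollary}

Overlapping cuts cannot be ignored here. Arrange $d$ copies of $K_d$ in a ring, with $d$ even, and join consecutive copies by matchings of size $d/2$ so that the graph is $d$-regular. Each pair of matchings forms a cut with $d$ edges. Any family of disjoint arcs contributes $O(1/d)$ to \eqref{eq:regular}, but all arcs together contribute about $x/2$, so the hitting-time property fails.

Our second theorem concerns the multigraph process. Let $t_*\ge0$ be the unique solution of $Z(t_*)=1$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that, for every connected host and every $k\ge1$,
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\sqrt{\Var T_k}\le \frac{C}{\sqrt k}\,\EE T_k$, and
\item $\displaystyle\sqrt{\EE(T_k-t_*)^2}\le\frac C\lambda\Big(1+(k-1)\log\Big(2+\frac{\lambda t_*}{k}\Big)\Big)$.
\end{enumerate}
Consequently, for any sequence of connected hosts and any $k=k(n)$, we have $T_k/\EE T_k\to1$ in probability if and only if $k+\lambda t_*\to\infty$.
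\end{theorem}

Part (a) proves the conjecture of Aldous, and the host with two vertices shows that the rate $1/\sqrt k$ is best possible. For $k=1$, part (b) places the connectivity time within $O(1/\lambda)$ of $t_*$, which is the true width of the window for $K_n$. In Section~\ref{sec:graphon} we add a short answer to the question in~\cite[Section~5]{GKP} of which graphons have a sharp transition.

The necessity in Theorem~\ref{thm:main} and part (b) of Theorem~\ref{thm:sharp} rest on a bound for the exponential moments of the number of components that does not depend on $n$. The closest earlier result that we know is due to Karger~\cite{Kar} (see also~\cite{CHLP}): the expected number of empty cuts approximates the probability of disconnection once the latter falls below a threshold of the form $n^{-O(1/\log\log n)}$. Hitting times require control where that probability is of constant order. We obtain it from a maximum principle on the space of all edge probabilities, which contracts one well-chosen edge at a time. Contraction arguments in this subject go back to Lomonosov and Polesskii~\cite{LP}.

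\subsection{Organization}
Section~\ref{sec:components} proves the moment bound. Section~\ref{sec:hitting} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:regular}, and Section~\ref{sec:sharp} that of Theorem~\ref{thm:sharp}. Section~\ref{sec:graphon} returns to graphons, and Section~\ref{sec:discussion} lists what remains open.

\section{The number of components}\label{sec:components}
In this section, $G$ is a random graph on $n$ vertices in which each pair $e$ is present independently with probability $p_e$. Let $K$ be its number of components and let $m:=\EE K-1$.

\begin{proposition}\label{prop:moments}
The following hold for all $n$ and all $(p_e)$.
\begin{enumerate}[label=(\roman*)]
\item $\PP(K=1)\le e^{-m/450}$.
\item For every $\theta>1$, we have $\EE\,\theta^{K-1}\le e^{C_\theta m}$, where $C_\theta$ depends only on $\theta$.
\end{enumerate}
\end{proposition}

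\subsection{An edge of small influence}
For a pair $e$, let $h(e)$ be the probability that its ends lie in different components of $G$. Replacing $p_e$ by $1$ lowers $m$ by exactly $h(e)$. For $u\in(0,1)$, put
\[
H(u):=4u\max\{1,\log(1/u)\}.
\]

\begin{lemma}\label{lem:edge}
Suppose that all $p_e$ are less than $1$ and that not all are $0$. Then some pair $e$ with $p_e>0$ satisfies $h(e)\le H\big(m/(n-1)\big)$.
\end{lemma}

\begin{proof}
Let $u:=m/(n-1)\in(0,1)$ and $L:=\log(1/u)$. If $L\le1$ then $H(u)>1$, so assume that $L>1$. With weights $w_e:=-\log(1-p_e)$, the graph $G$ has the law of $\Gamma_1$. Let $m(t)$ and $h_t(e)$ be the values of $m$ and $h(e)$ for $\Gamma_t$. The number of components drops by one exactly when a pair joining two components arrives, so
\begin{equation}\label{eq:derivative}
-m'(t)=\sum_e w_eh_t(e)=\frac12\,\EE\sum_{A\text{ a component of }\Gamma_t}w(\partial A).
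\end{equation}
Each $h_t(e)$ is non-increasing in $t$, and hence $m(t)$ is convex.

Fix a vertex $\rho$ and a time $t\in[0,1)$. Given $\Gamma_t$, a component $A$ is still a component at time $1$ with probability $e^{-(1-t)w(\partial A)}$. The expected number of components of $\Gamma_t$ avoiding $\rho$ is $m(t)$. By \eqref{eq:derivative}, the expected sum of $w(\partial A)$ over them is at most $-2m'(t)$. Jensen's inequality therefore gives
\[
m(1)\ge\EE\sum_{A\not\ni\rho}e^{-(1-t)w(\partial A)}\ge m(t)\exp\Big(\frac{2(1-t)m'(t)}{m(t)}\Big).
\]
In terms of $y(t):=\log(m(t)/m(1))$, this says that
\begin{equation}\label{eq:ode}
y(t)\le-2(1-t)y'(t).
\end{equation}
Hence $y(t)/\sqrt{1-t}$ is non-increasing. Since $y(0)=L$, we get $y(1-L^{-2})\le1$, and by convexity
\[
\sum_ew_eh(e)=-m'(1)\le L^2\big(m(1-L^{-2})-m(1)\big)\le2L^2m.
\]
On the other hand, \eqref{eq:ode} at $t=0$ gives $\sum_ew_e=-m'(0)\ge(n-1)L/2$. The average of $h(e)$ with weights $w_e$ is thus at most $4uL$.
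\end{proof}

\subsection{A maximum principle}
Let $\psi\colon[0,1]\to\mathbb R$. We call an affine function $v\mapsto g+bv$ \emph{admissible for $\psi$ at $u$} if it is at least $\psi$ on $[0,1]$, equals $\psi$ at $u$, and satisfies
\[
|b|H(u)\le\tfrac12\qquad\text{and}\qquad b^2H(u)^2\le g.
\]

\begin{lemma}\label{lem:max}
Let $s\in\mathbb R$, and let $\psi\colon[0,1]\to\mathbb R$ be continuous and concave, with $\psi(0)=0$ and $\psi(1)\ge s$. Suppose that, for every $u\in(0,1)$, either $\psi(u)\ge\max\{s,0\}$ or $\psi$ has an admissible function at $u$. Then, for all $n\ge2$ and all $(p_e)$,
\[
\EE\,e^{s(K-1)}\le\exp\Big((n-1)\,\psi\Big(\frac m{n-1}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\Psi_n(x):=\exp\big((n-1)\psi(x/(n-1))\big)$ for $x\in[0,n-1]$, and let $\Psi_1(0):=1$. Since $\psi$ is concave and $\psi(0)=0$, we have $\Psi_{n-1}\le\Psi_n$ on $[0,n-2]$. Write $F:=\EE e^{s(K-1)}$. We prove that $F\le\Psi_n(m)$ by induction on $n$, the case $n=1$ being trivial.

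Both $F$ and $m$ are polynomials in $p=(p_e)$, affine in each variable. Suppose that $F-\Psi_n(m)$ has a positive maximum over $[0,1]^{\binom n2}$, and fix a maximizer $p$. If some $p_e$ equals $1$, then contracting $e$ gives a random graph with independent edges on $n-1$ vertices and with the same $K$, so $F\le\Psi_{n-1}(m)\le\Psi_n(m)$. If all $p_e$ vanish, then $F=e^{s(n-1)}\le\Psi_n(m)$. Both cases are therefore impossible, and $u:=m/(n-1)$ lies in $(0,1)$. We also have $\psi(u)<\max\{s,0\}$, because $F\le e^{(n-1)\max\{s,0\}}$.

Let $g+bv$ be admissible at $u$, and put $\Phi(x):=e^{g(n-1)+bx}$. Then $\Phi\ge\Psi_n$, with equality at the present value of $m$, so $p$ also maximizes $F-\Phi(m)$. Let $e$ be the pair given by Lemma~\ref{lem:edge}, put $z:=bh(e)$, and let $F^e$ be the value of $F$ when $p_e$ is replaced by $1$. As $0<p_e<1$, the derivative in $p_e$ vanishes:
\[
0=(1-p_e)\frac{\partial}{\partial p_e}\big(F-\Phi(m)\big)=F^e-F+z\,\Phi(m).
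\]
Contracting $e$ and using the induction hypothesis, we obtain
\[
F^e\le\Psi_{n-1}\big(m-h(e)\big)\le e^{g(n-2)+b(m-h(e))}=\Phi(m)\,e^{-g-z}.
\]
(For $n=2$ we have $m=h(e)$, and the two middle terms equal $1$.) Admissibility gives $|z|\le1/2$ and $z^2\le g$, so $e^{-g-z}\le e^{-z-z^2}\le1-z$. Hence $F=F^e+z\Phi(m)\le\Phi(m)=\Psi_n(m)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
We may assume that $n\ge2$. For (i), take $c:=1/450$, $s:=-2c$ and $\psi(u):=-c(u+u^{3/2})$. The tangent to $\psi$ at $u$ has $|b|\le5c/2$ and $g=cu^{3/2}/2$. Since $H(u)\le6u^{3/4}$, we have $|b|H(u)\le15cu^{3/4}$, so the tangent is admissible. Lemma~\ref{lem:max} gives $\PP(K=1)\le\EE e^{s(K-1)}\le e^{-cm}$.

For (ii), put $s:=\log\theta$ and write $\ell:=\log(1/u)$. We take $\psi$ to be the minimum of two functions. The first reaches the value $s$, and the second has finite slope at $0$.

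Let $c_0:=1/576$, and choose $N>0$ with $c_0\log(1+(N/4)^3)=s$. Define
\[
\psi_0(u):=c_0\log\big(1+(N/\ell)^3\big)\qquad\text{for }0<u\le e^{-4},
\]
with $\psi_0(0):=0$ and $\psi_0:=s$ on $[e^{-4},1]$. For $u<e^{-4}$ and $\xi:=N^3/(N^3+\ell^3)$, we have $\psi_0'(u)=3c_0\xi e^\ell/\ell$. The logarithmic derivative of this expression with respect to $\ell$ is
\[
1-\frac1\ell-\frac{3\ell^2}{N^3+\ell^3}\ge1-\frac4\ell\ge0,
\]
so $\psi_0$ is concave on $[0,1]$. Its tangent at $u<e^{-4}$ is admissible, because $bH(u)=12c_0\xi\le1/2$ and
\[
g=-c_0\log(1-\xi)-\frac{3c_0\xi}{\ell}\ge\frac{c_0\xi}4\ge(12c_0\xi)^2.
\]

As $\psi_0(u)=O(\ell^{-3})$, we may fix $u_1\in(0,e^{-4})$ with $\psi_0(u_1)\log^2(1/u_1)\le1/512$. Put $a:=\psi_0(u_1)/u_1$ and $r:=\sqrt{u/u_1}$, and define
\[
\psi_1(u):=au\Big(1+\frac1{1+r}\Big).
\]
The derivative $a+a(1+r/2)/(1+r)^2$ decreases with $u$, so $\psi_1$ is concave. For $u\le u_1$, its tangent has $0\le b\le2a$ and $g=aur/(2(1+r)^2)\ge aur/8$. Since $\sqrt u\,\ell^2$ increases on $(0,e^{-4})$, we have $r\ell^2\le\log^2(1/u_1)$, and so
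\[
au\ell^2=\psi_0(u_1)\,r^2\ell^2\le r/512.
\]
It follows that $bH(u)\le8au\ell\le1/2$ and $b^2H(u)^2\le64a^2u^2\ell^2\le aur/8\le g$. Thus the tangent to $\psi_1$ is admissible at every $u\in(0,u_1]$.

For $u\ge u_1$, concavity gives $\psi_0(u)\le au\le\psi_1(u)$. Therefore $\psi:=\min\{\psi_0,\psi_1\}$ satisfies the hypotheses of Lemma~\ref{lem:max}. Since $\psi(u)\le2au$, part (ii) holds with $C_\theta=2a$.
\end{proof}

\section{Connectivity and the last isolated vertex}\label{sec:hitting}
We use two standard inequalities for events $E_1,\dots,E_n$ determined by independent edges. If they are all increasing, then $\PP(\bigcap_iE_i)\ge\prod_i\PP(E_i)$, by Harris's inequality~\cite{Har}. If each edge affects at most two of them, then $\PP(\bigcap_iE_i)\le\prod_i\PP(E_i)^{1/2}$, by Finner's inequality~\cite{Fin}. A component is \emph{non-trivial} if it contains an edge.

\subsection{The criterion}
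\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon$, and write $t:=t_\varepsilon$, $q_v:=e^{-td(v)}$ and $\pi_n:=\prod_v(1-q_v)$, so that $\pi_n\to\varepsilon$. We have
\begin{equation}\label{eq:basic}
\sum_vq_v\le\log(1/\pi_n),\qquad \min_v\,td(v)\ge\pi_n,\qquad \pi_n\le\PP(\tau_1\le t)\le\sqrt{\pi_n},
\end{equation}
where the last two inequalities are those of Harris and Finner.

\medskip\noindent\textbf{Equivalence of (b) and (c).}
Since $\sum_{v\in A}d(v)=w(\partial A)+2w(A)$, every set $A$ satisfies
\[
e^{-tw(\partial A)}-\prod_{v\in A}q_v=e^{-tw(\partial A)}\big(1-e^{-2tw(A)}\big).
\]
The right-hand side lies between $e^{-tw(\partial A)}(1-e^{-tw(A)})$ and twice this quantity. Sum over $|A|\le n/2$, giving weight $1/2$ to the sets of size exactly $n/2$. The first terms add up to $1+Z(t)$. The second terms add up to $\prod_v(1+q_v)$, with an error of at most $\sum_{j\ge n/2}(\sum_vq_v)^j/j!=o(1)$. Hence
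\[
\tfrac12\Delta(t)-o(1)\le1+Z(t)-\prod_v(1+q_v)\le2\Delta(t).
\]

\medskip\noindent\textbf{(c) implies (a).}
Suppose that $t<\tau_1<\tau_\conn$. At time $\tau_1$ there are at least two non-trivial components. So either $\Gamma_t$ already has two, which has probability at most $\Delta(t)$, or some edge arriving after time $t$ joins two isolated vertices. For a pair $uv$, put $D:=d(u)+d(v)-w_{uv}$. Then $tD\ge\pi_n$, and the probability that $uv$ is such an edge equals
\[
\frac{w_{uv}}De^{-tD}\le\frac{e^{tw_{uv}}-1}{\pi_n}\,e^{-tD}=\frac1{\pi_n}\,e^{-tw(\partial\{u,v\})}\big(1-e^{-tw_{uv}}\big).
\]
For $n\ge4$, these bounds add up to at most $\Delta(t)/\pi_n$. Thus
\[
\PP(\tau_1\ne\tau_\conn)\le\sqrt{\pi_n}+(1+1/\pi_n)\Delta(t)\to\sqrt\varepsilon,
\]
and $\varepsilon$ was arbitrary.

\medskip\noindent\textbf{(a) implies (c).}
Let $K$ be the number of components of $\Gamma_t$, and let $\beta$ be the probability that $\Gamma_t$ is disconnected but has no isolated vertex. By (a) we have $\beta\to0$, so \eqref{eq:basic} gives $\PP(K=1)\ge\varepsilon/2$ for large $n$. Proposition~\ref{prop:moments}(i) then bounds $\EE K$, and part (ii) gives a constant $B=B(\varepsilon)$ with
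\[
\EE\,4^K\le B.
\]
Let $\mathcal B$ be the event that $\Gamma_t$ has at least two non-trivial components. The number of sets whose expectation is $\Delta(t)$ is at most $2^K$. It is zero unless $\mathcal B$ holds or $K>n/2$. By the Cauchy--Schwarz inequality, $\Delta(t)^2\le B\big(\PP(\mathcal B)+B2^{-n}\big)$. So it suffices to prove that $\PP(\mathcal B)\to0$.

For a cut $\cC$, let $E_\cC$ be the event that it is empty in $\Gamma_t$, and let $d_\cC(v)$ be the total weight from $v$ to its own side of $\cC$. Given $E_\cC$, the vertex $v$ is isolated with probability $e^{-td_\cC(v)}$. Put $\mu_\cC:=\sum_ve^{-td_\cC(v)}$. Counting pairs formed by an empty cut and an isolated vertex gives
\begin{equation}\label{eq:pairs}
\sum_\cC\PP(E_\cC)\,\mu_\cC\le\EE\big[K2^K\big]\le B.
\end{equation}

Fix $\delta\in(0,\varepsilon/4)$ and $M\ge1$, and call $\cC$ \emph{firm} if $td_\cC(v)\ge\delta$ for every $v$. On $\mathcal B$, split the non-trivial components into two non-empty groups. Then distribute the isolated vertices between the two sides so as to minimize the weight of the resulting cut $\cC$. This cut is empty. By minimality and \eqref{eq:basic}, every isolated vertex $v$ has $td_\cC(v)\ge td(v)/2\ge\delta$ when $n$ is large. Hence $\mathcal B$ implies one of the following three events.

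First, there may be an empty cut $\cC$ and a non-isolated vertex $v$ with $td_\cC(v)<\delta$. Since $1-e^{-x}\le(e^\delta-1)e^{-x}$ for $0\le x<\delta$, this has probability at most $(e^\delta-1)B$ by \eqref{eq:pairs}.

Second, there may be an empty cut with $\mu_\cC>M$. By \eqref{eq:pairs}, this has probability at most $B/M$.

Third, there may be an empty firm cut with $\mu_\cC\le M$. For each firm cut with $\mu_\cC\le M$, Harris's inequality and the bound $\log(1-x)\ge-x/(1-x)$ give
\[
\PP(\Gamma_t\text{ has no isolated vertex}\mid E_\cC)\ge\prod_v\big(1-e^{-td_\cC(v)}\big)\ge\gamma:=\exp\Big(-\frac M{1-e^{-\delta}}\Big).
\]
Summing over these cuts, we find that
\[
\gamma\sum_\cC\PP(E_\cC)\le\EE\big[2^K\Indic_{\{K\ge2,\text{ no isolated vertex}\}}\big]\le\sqrt{B\beta}\to0.
\]

Altogether, $\limsup\PP(\mathcal B)\le(e^\delta-1)B+B/M$. Letting $\delta\to0$ and $M\to\infty$ completes the proof.
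\end{proof}

\subsection{Regular hosts}
\begin{proof}[Proof of Corollary~\ref{cor:regular}]
For $\varepsilon=e^{-x}$ we may take $t_\varepsilon=\log(n/x)/d$. Then $\prod_v(1+e^{-t_\varepsilon d})\to e^x$, so \eqref{eq:regular} is condition (b) of Theorem~\ref{thm:main}. This proves the first assertion. It remains to show that, for $d$-edge-connected hosts, \eqref{eq:regular} implies the hitting-time statement for each fixed $k\ge2$. We may assume that $d\ge k$, as otherwise both hitting times are infinite. With $t_0:=(\log n)/d$, we know that $Z(t_0)=O(1)$ and, by Theorem~\ref{thm:main}, that $\Delta(t_0)\to0$.

Fix $x>0$, and choose $t$ and $p=1-e^{-t}$ so that $\PP(\Bin(d,p)<k)=x/n$. By Finner's inequality, $\Gamma_t$ has minimum degree at least $k$ with probability at most $e^{-x/2}$. Since $x$ is arbitrary, it suffices to show that a.a.s.\ every cut with at least two vertices on each side is crossed by at least $k$ edges of $\Gamma_t$.

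Write $td=\log n+\omega$. We have $x/n\ge\PP(\Bin(d,p)\le1)\ge(1+td)e^{-td}$, and therefore $\omega\to\infty$. Consider a cut with $\alpha d$ edges in the host, where $\alpha\ge1$. Since $\binom{\alpha d}j\le(k\alpha)^j\binom dj$ for $j<k$, the probability that fewer than $k$ of them are present is at most
\[
(k\alpha)^{k-1}e^{-(\alpha-1)td}\,\frac xn=x\,(k\alpha)^{k-1}e^{-(\alpha-1)\omega}\,n^{-\alpha}.
\]
Here $n^{-\alpha}$ is the contribution of the cut to $Z(t_0)$. The cuts with $\alpha>3/2$ thus contribute $o(Z(t_0))=o(1)$ in total. If $\alpha\le3/2$ and the smaller side $A$ has at least two vertices, then $w(A)=(|A|-\alpha)d/2\ge d/4$, so $1-e^{-t_0w(A)}\ge1-n^{-1/4}$. These cuts contribute $O(\Delta(t_0))=o(1)$.
\end{proof}

\section{Location and sharpness of the transition}\label{sec:sharp}
Part (a) of Theorem~\ref{thm:sharp} follows the strategy of Margulis~\cite{Mar}: if one edge is pivotal for $k$-edge-connectivity, then at least $k$ edges are. To pass to Poisson edges, we need a form of Talagrand's isoperimetric inequality~\cite{Tal} whose constant does not deteriorate as the probabilities tend to $0$. Closely related inequalities for increasing sets are due to Bobkov and G\"otze~\cite{BG} and to Tillich and Z\'emor~\cite{TZ}. We include a martingale proof, in the spirit of Eldan and Gross~\cite{EG}.

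\begin{lemma}\label{lem:iso}
Let $x_1,\dots,x_N$ be independent Bernoulli variables with arbitrary means $p_i\in(0,1)$, and let $\mathcal A$ be an increasing event. Call $i$ \emph{pivotal} if changing $x_i$ changes $\Indic_{\mathcal A}$, and let $R$ be the number of pivotal indices $i$ with $x_i=1$. Then
\[
\EE\sqrt R\ge\tfrac12\,\PP(\mathcal A)\big(1-\PP(\mathcal A)\big).
\]
\end{lemma}

\begin{proof}
Let $M_i:=\PP(\mathcal A\mid x_1,\dots,x_i)$ and $\delta_i:=\PP(i\text{ is pivotal}\mid x_1,\dots,x_{i-1})$, so that $M_i-M_{i-1}=(x_i-p_i)\delta_i$. Put $Q_i:=\sum_{j\le i}(M_j-M_{j-1})^2$. Let $\sigma$ be the first $i$ with $Q_i>1$, or $N$ if there is none. Then $Q_\sigma\le2$, and $M_\sigma\in\{0,1\}$ unless $Q_\sigma>1$. Hence
\[
\PP(\mathcal A)\big(1-\PP(\mathcal A)\big)=\EE Q_\sigma+\EE\big[M_\sigma(1-M_\sigma)\big]\le\EE Q_\sigma+\tfrac14\PP(Q_\sigma>1)\le\tfrac54\,\EE Q_\sigma.
\]
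The variable $\delta_i$ and the event $\{i\le\sigma\}$ are determined by $x_1,\dots,x_{i-1}$, and whether $i$ is pivotal does not depend on $x_i$. Therefore
\[
\EE Q_\sigma=\EE\sum_{i\le\sigma}p_i(1-p_i)\delta_i^2=\EE\sum_{i\le\sigma}(1-p_i)\delta_i\,\Indic_{\{x_i=1,\ i\text{ pivotal}\}}.
\]
When $x_i=1$, we have $(1-p_i)\delta_i=M_i-M_{i-1}$. By the Cauchy--Schwarz inequality, the last sum is at most $\sqrt{RQ_\sigma}\le\sqrt{2R}$. The lemma follows since $5\sqrt2/4<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Part (a).} Fix $0<t_1<t_2$ and an integer $J\ge\max\{k,\,t_2\max_ew_e\}$. Replace each pair $e$ of positive weight by $J$ parallel edges, each present at time $t$ with probability $1-e^{-tw_e/J}$, independently. Let $F_J(t)$ be the probability that the resulting multigraph is $k$-edge-connected, and let $R$ be as in Lemma~\ref{lem:iso} for this event. A present pivotal edge lies in a cut crossed by exactly $k$ edges, all of which are pivotal. So $R=0$ or $R\ge k$, and hence $R\ge\sqrt{kR}$.

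Let $r_i\le1/t_2$ be the rate of the edge $i$. Differentiating the multilinear expression for $F_J$, we obtain for $t\in[t_1,t_2]$ that
\[
tF_J'(t)=\sum_i\frac{tr_i}{e^{tr_i}-1}\,\PP(i\text{ is present and pivotal})\ge\frac{\EE R}2\ge\frac{\sqrt k}4\,F_J(t)\big(1-F_J(t)\big).
\]
Put $a:=\sqrt k/4$. We integrate this inequality and let $J\to\infty$, so that the edge multiplicities converge to Poisson variables. The function $F(t):=\PP(T_k\le t)$ then satisfies
\[
\frac{F(t_2)}{1-F(t_2)}\ge\Big(\frac{t_2}{t_1}\Big)^a\frac{F(t_1)}{1-F(t_1)}.
\]
Let $t_0$ be the median of $T_k$. For every $x\ge1$, it follows that
\[
\PP(T_k>xt_0)\le x^{-a}\qquad\text{and}\qquad\PP(T_k\le t_0/x)\le x^{-a}.
\]
If $a\ge4$, these bounds give $\EE(T_k/t_0-1)^2\le\frac2{(a-1)(a-2)}+\frac2{a^2}=O(1/k)$. If $a<4$, we use instead that disjoint time intervals are independent, so that $\PP(T_k>jt_0)\le2^{-j}$ for integers $j\ge1$ and $\EE T_k^2=O(t_0^2)$. As $\EE T_k\ge t_0/2$, part (a) follows.

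\medskip\noindent\textbf{Part (b).} Let $K_t$ be the number of components of $\Gamma_t$, and let $m(t):=\EE K_t-1$. There are $2^{K_t-1}-1$ empty cuts, so $\EE2^{K_{t_*}-1}=2$. Proposition~\ref{prop:moments}(ii) gives $m(t_*)\ge(\log2)/C_2$. By \eqref{eq:derivative}, we have $-m'(t)\ge\lambda m(t)/2$. Hence, for $0\le y\le t_*$, Proposition~\ref{prop:moments}(i) yields
\[
\PP(T_k\le t_*-y)\le\PP(K_{t_*-y}=1)\le\exp\Big(-\frac{\log2}{450\,C_2}\,e^{\lambda y/2}\Big).
\]
Thus $\EE(t_*-T_k)_+^2=O(\lambda^{-2})$.

For the upper tail, let $y>0$, $t:=t_*+y$ and $z:=y/(2t)$. A Poisson variable of mean $\mu$ is less than $k$ with probability at most $z^{-(k-1)}e^{-(1-z)\mu}$. Summing over all cuts gives
\[
\PP(T_k>t_*+y)\le z^{-(k-1)}Z(t_*+y/2)\le\Big(2+\frac{2t_*}y\Big)^{k-1}e^{-\lambda y/2}.
\]
Put $y_0:=\frac{4(k-1)}\lambda\log(2+2\lambda t_*/k)$. If $k\ge2$, then $y_0\ge k/\lambda$. So, for every $k\ge1$ and $y>y_0$, the last bound is at most $e^{-\lambda y/4}$. Hence $\EE(T_k-t_*)_+^2\le y_0^2+32\lambda^{-2}$, which proves (b).

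\medskip\noindent\textbf{The sharpness criterion.} We may argue along subsequences. If $k\to\infty$, then $T_k/\EE T_k\to1$ in probability by (a). If $k$ is bounded and $\lambda t_*\to\infty$, then $T_k/t_*\to1$ in $L^2$ by (b). If $k+\lambda t_*$ is bounded, then so is $\lambda\,\EE T_k$, again by (b). In that case a minimum cut is still empty at time $2\EE T_k$ with probability $e^{-2\lambda\EE T_k}$, which is bounded away from zero.
\end{proof}

\section{Graphon processes}\label{sec:graphon}
Theorem~\ref{thm:main} applies to random hosts by conditioning and passing to subsequences. If the host is a.a.s.\ connected, then $\tau_1=\tau_\conn$ a.a.s.\ if and only if condition (b) holds in probability. This covers the host $G(n,W)$ of~\cite{GKP} and the weighted host $w_{ij}=W(X_i,X_j)$, which underlies the edge-incremental process of~\cite{HV}.

For the first of these, sharpness can be read off from the Laplace transform $\cL(C):=\int_0^1e^{-Cd_W(x)}\,dx$. In this section time is counted in edges, and the transition is \emph{sharp} if $\tau_\conn/k_n\to1$ in probability for some deterministic $k_n$. We need three facts from~\cite{GKP}, valid under the hypotheses of Theorem~\ref{thm:GKP}.
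\begin{enumerate}[label=(F\arabic*)]
\item We have $C\cL(C)\to0$ as $C\to\infty$ \cite[Lemma~3.1]{GKP}.
\item If $C_n\to\infty$, $C_n/n\to0$ and $n\cL(C_n)=a\ge1$ is constant, then for each fixed $j$, the $j$th factorial moment of the number of isolated vertices of $G(n,(C_n/n)W)$ tends to $a^j$ \cite[Lemma~4.6]{GKP}.
\item The transition is sharp if $n\cL((1-\varepsilon_n)C_n)\to\infty$ and $n\cL((1+\varepsilon_n)C_n)\to0$ for some $C_n\to\infty$ and $\varepsilon_n\to0$ \cite[Proposition~4.9]{GKP}.
\end{enumerate}

\begin{proposition}
Let $W$ be a connected graphon with $g_W(t)/t\to0$ as $t\to0$. The transition is sharp if and only if $\cL(2C)/\cL(C)\to0$ as $C\to\infty$.
\end{proposition}

\begin{proof}
For fixed $a\ge1$ and large $n$, let $C(n,a)$ solve $n\cL(C)=a$. Then $C(n,a)\to\infty$, and $p:=C(n,a)/n\to0$ by (F1). By (F2), the graph $G(n,pW)$ has no isolated vertex with probability tending to $e^{-a}\in(0,1)$. Under the usual coupling, this graph is the state of the process after $(1+o(1))\,p\binom n2\|W\|_1$ steps, where the error term tends to zero in probability.

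If the transition is sharp, then by Theorem~\ref{thm:GKP} this number of steps is asymptotic to $k_n$ for every $a$. Thus $C(n,a)/C(n,1)\to1$. Given a large $C$, choose $n$ with $1/n\le\cL(C)<1/(n-1)$. Then $C/2\le C(n,1)/2\le C(n,a)$, so $\cL(C/2)\ge a/n\ge a\cL(C)/2$. As $a$ is arbitrary, $\cL(C)/\cL(C/2)\to0$.

Conversely, suppose that $\cL(2C)/\cL(C)\to0$. The function $\cL$ is log-convex, so for fixed $\eta\in(0,1)$,
\[
\frac{\cL((1+\eta)C)}{\cL(C)}\le\Big(\frac{\cL(2C)}{\cL(C)}\Big)^\eta\to0.
\]
Applying this at $(1-\eta)C$ also gives $\cL(C)/\cL((1-\eta)C)\to0$. So (F3) applies with $C_n=C(n,1)$ and with $\varepsilon_n\to0$ slowly enough.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}
\noindent\textbf{Higher connectivity.} For $k\ge2$, we have characterized the hitting-time property only for edge connectivity, only for regular hosts of maximal edge connectivity, and only for all $k$ at once. A general criterion cannot simply count small cuts. Consider the multigraph process on a cycle with unit weights, at time $\log n+\frac13\log\log n$. Every edge of the cycle is a.a.s.\ present, so the multigraph is $2$-edge-connected. Yet the expected number of cuts crossed by exactly one edge has order $(\log n)^{1/3}$.

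\begin{question}
For fixed $k\ge2$, which hosts become $k$-connected, or $k$-edge-connected, exactly when their minimum degree reaches $k$?
\end{question}

\noindent\textbf{Fewer cuts.} Our criterion sums over all cuts. In the examples that we know, disconnection is caused by nested or disjoint sets, or by the arcs of a ring. This suggests that far fewer cuts suffice.

\begin{question}
Is there an absolute constant $c>0$ such that, whenever $Z(t)\le1$, the vertices have a cyclic order whose intervals contribute at least $cZ(t)$ to $Z(t)$?
\end{question}

\noindent\textbf{The width of the window.} The two bounds of Theorem~\ref{thm:sharp} decide sharpness, but we do not expect them to be optimal when $1\ll k\ll\lambda t_*$.

\begin{question}
Is the standard deviation of $T_k$ always $O\big(\frac{\sqrt k}\lambda\log(2+\lambda t_*/k)\big)$?
\end{question}

\end{document}
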